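# Torsion of rational elliptic curves over octic number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the groups $E(K)_{\rm tors}$, where $E$ is an elliptic curve over $\mathbb Q$ and $K$ is a number field of degree 8. There are exactly 37 of them. This proves the degree 8 case of a conjecture of González-Jiménez and Najman. Exactly 31 of them occur with $K/\mathbb Q$ Galois, which extends Chou's classification over quartic Galois fields.

## 1. Introduction

Write $(n)=\mathbb Z/n\mathbb Z$ and $(m,n)=\mathbb Z/m\mathbb Z\oplus\mathbb Z/n\mathbb Z$. Let $\Phi_{\mathbb Q}(d)$ be the set of groups $E(K)_{\rm tors}$ with $E$ defined over $\mathbb Q$ and $[K:\mathbb Q]=d$.

### Previous results

Chou [Ch] proved that the groups occurring over quartic Galois fields form the set $\mathcal C$ consisting of

$$(n),\ n=1,\dots,10,12,13,15,16;\qquad (2,2n),\ n=1,\dots,6,8;$$
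$$(3,3),\ (3,6),\ (4,4),\ (4,8),\ (5,5),\ (6,6).$$

All but $(15)$ occur for infinitely many $j$-invariants. González-Jiménez and Najman [GN1] removed the Galois hypothesis: $\Phi_{\mathbb Q}(4)=\mathcal C\cup\{(20),(24)\}$.

The set $\Phi_{\mathbb Q}(d)$ is also known for $d=2,3$ [N1], for $d=5$ [G], and for primes $d\ge7$ [GN1]. Adžaga and Gužvić [AG] completed $d=6$ in 2026, following work of Daniels–González-Jiménez and Gužvić. McWhorter [Mc] treated Galois fields of odd degree. For curves not necessarily defined over $\mathbb Q$, the classification has reached degree 6 [DN, N2]. In degree 8 the groups that occur infinitely often are known [NV].

The smallest open case of $\Phi_{\mathbb Q}(d)$ was therefore $d=8$. González-Jiménez and Najman [GN2] searched all curves of conductor below 400000. In degree 8 they found eight groups outside $\Phi_{\mathbb Q}(4)$, and they conjectured that there are no others.

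### New results

**Theorem 1.** We have
$$\Phi_{\mathbb Q}(8)=\Phi_{\mathbb Q}(4)\cup\{(17),(21),(30),(32),(2,20),(2,24),(3,12),(4,12)\}.$$
Each of these 37 groups except $(17)$ occurs for infinitely many $j$-invariants.

Equivalently, $\Phi_{\mathbb Q}(8)$ is the set $\mathcal L$ of subgroups of
$$(9),(13),(17),(21),(30),(32),(2,16),(2,20),(2,24),(3,12),(4,8),(4,12),(5,5),(6,6).$$

**Theorem 2.** As $E/\mathbb Q$ varies and $K$ runs over the Galois fields of degree 8, the groups $E(K)_{\rm tors}$ are exactly those in
$$\mathcal C\cup\{(17),(2,20),(2,24),(4,12)\}.$$
All but $(15)$ and $(17)$ occur for infinitely many $j$-invariants. The Galois groups over which the last four groups occur are:

- $C_8$ for $(17)$;
- the dihedral group $D_4$ of order 8 for $(2,20)$ and $(2,24)$;
- $D_4$ and $C_2^3$ for $(4,12)$.

The existence of the eight extra groups in Theorem 1 was known from [GN2]. The main new assertion is that the list is complete. The proof uses explicit halving formulas to turn large 2-power torsion into relations between square classes, and these lead to elliptic curves of rank zero. It needs no machine computation beyond the cited results.

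## 2. Notation and cited results

Throughout, $E$ is an elliptic curve over $\mathbb Q$ with discriminant $\Delta$, and $[K:\mathbb Q]=8$. We put $T=E(K)_{\rm tors}$ and write $T_p$ for its $p$-primary part. The notation $T\subset(m,n)$ means that $T$ embeds in $(m,n)$.

Let $G(n)$ be the image of Galois in ${\rm Aut}(E[n])$. An *$n$-isogeny* is cyclic, and is defined over $\mathbb Q$ unless we say otherwise. For $x,y\in\mathbb Q^\times$, we write $x\sim y$ if $x/y$ is a square.

**(A)** We use Mazur's theorem [M1] and the results on quartic fields stated above. We also use Najman's theorem [N1] that $\Phi_{\mathbb Q}(2)$ is $\mathcal C$ with $(13),(2,16),(4,8),(5,5),(6,6)$ removed. Every group in $\Phi_{\mathbb Q}(1)$ or $\Phi_{\mathbb Q}(2)$, other than $(15)$, occurs in that degree for infinitely many $j$-invariants.

**(B)** If $E$ has an $n$-isogeny, then $n\le19$ or $n\in\{21,25,27,37,43,67,163\}$. Only finitely many $j$-invariants have a 15-isogeny [M2, Ke].

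If $E$ has no CM and has an $n$-isogeny over a quadratic field, then $n\le18$ or $n\in\{20,21,24,25,32,36,37\}$ [V]. We use this only to exclude $n=35,39,45,65,75$.

**(C)** If $P\in T$ has prime order $p\ge7$, then $(p,[\mathbb Q(P):\mathbb Q])$ is $(7,1)$, $(7,2)$, $(13,4)$ or $(17,8)$ [GN1, §5]. If $p=17$, then $j(E)=-17\cdot373^3/2^{17}$, the field $K$ is cyclic, and $T\cong(17)$. This case occurs [GN2, §2.5].

**(D)** If $E$ has no CM, then $T_2$ embeds in $(32)$, $(2,16)$ or $(4,8)$. Indeed, by [GL, Theorems 1.2 and 1.4], each of $(64),(2,32),(4,16),(8,8)$ requires a field of degree divisible by 16.

**(E)** No elliptic curve over a quartic field has a subgroup $(3,12)$ of rational points [BN].

**(F)** Suppose $E$ has CM by an order $\mathcal O$ of discriminant $\delta$ in a field $k$. Then
$$-\delta\in\{3,4,7,8,11,12,16,19,27,28,43,67,163\}.$$
The group $E(\mathbb Q)$ has no point of order 7 or 9 [O]. The curve has no 5-isogeny or 13-isogeny, and $|G(3)|=16$ if $k=\mathbb Q(i)$ [GN1, §3].

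The absolute Galois group of $k$ acts on $E_{\rm tors}\cong k/\mathcal O$ through a subgroup $H\subset\widehat{\mathcal O}^\times$ with $\mathcal O^\times H=\widehat{\mathcal O}^\times$ (Stevenhagen; see [BC, Theorem 1.4]).

**(G)** The following genus one curves have rank zero. Their rational points can be read from Cremona's tables [Cr].

| $y^2=$ | conductor | $x$-coordinates of the affine rational points |
|---|---|---|
| $x^4+2x^3-x^2+10x+25$ | 15 | $0,-2,-5/2$ |
| $(x+1)(x^2+4)$ | 20 | $-1,0,4$ |
| $-(x+1)(x^2+4)$ | 80 | $-1$ |
| $\pm x(x+1)(x-4)$ | 40, 80 | $-1,0,4$ |
| $x(x+1)(x-8)$ | 24 | $-1,0,8$ |
| $-x(x+1)(x-8)$ | 48 | $-1,0,8,2,-4$ |
| $x(x^2-x+1)$ | 24 | $0,1$ |
| $x^3+1$ | 36 | $-1,0,2$ |
| $-(x^3+1)$ | 144 | $-1$ |
| $(1+3x)^2-16x^3$ | 90 | $0,1,-1/2$ |

Also, every elliptic curve of conductor 50 has at most five rational points.

We use four elementary facts without further comment.

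- If $E[n]\subset T$, then $\zeta_n\in K$.
- We may replace $E$ by its twist by a quadratic subfield of $K$. This changes neither $T$, nor the Galois action on subgroups, nor $\Delta$ modulo cubes. The phrase "after twisting" refers to this operation.
- For odd $p$, complex conjugation has eigenvalues $1,-1$ on $E[p]$. So if $G(p)$ is abelian, it is diagonalizable, and then a curve $p$-isogenous to $E$ has a $p^2$-isogeny.
- The cube roots of $\Delta$ lie in $\mathbb Q(E[3])$. So $\Delta$ is a cube if $G(3)$ is a 2-group.

## 3. Points of prime order and odd prime power order

**Lemma 3.1.**

(a) If $|T|$ is even, then $E(\mathbb Q)$ has a point of order 2. If moreover $K$ has no quadratic subfield, then $T_2\subset E(\mathbb Q)$.

(b) If $5$ divides $|T|$, then $E$ has a 5-isogeny or $G(5)$ preserves a pair of lines. In either case $E$ has a 5-isogeny over a quadratic field. If $E[5]\subset T$, then $G(5)$ is diagonalizable.

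(c) If $7$ divides $|T|$, then after twisting $E(\mathbb Q)$ has a point of order 7. If $13$ divides $|T|$, then $E$ has a 13-isogeny and $K$ contains a cyclic quartic field.

(d) If $T$ has a point of order $p^e$ with $p$ odd and $e\ge2$, then $p^e=9$, and after twisting $E(\mathbb Q)$ has a point of order 9.

*Proof.* (a) An irreducible cubic has no root in $K$, which gives the first claim. It follows that every $G(2^e)$ is a 2-group. Every subfield of $\mathbb Q(E[2^e])$ other than $\mathbb Q$ therefore contains a quadratic field.

(b) Let $P\in T$ have order 5. The orbit of $\langle P\rangle$ among the six lines of $E[5]$ has length 1, 2 or 4. In the last case its complement is a stable pair.

If $E[5]\subset T$, then $G(5)$ has order dividing 8 and has a cyclic quotient of order 4. Hence it is abelian.

(c) We argue as in [Ch, §3]. Let $P\in T$ have order $p\in\{7,13\}$. By (C), the Galois closure of $\mathbb Q(P)$ has group inside $S_4$, so it does not contain $\zeta_p$. Hence all conjugates of $P$ lie in $\langle P\rangle$. Galois acts on this group by a character of order $[\mathbb Q(P):\mathbb Q]$, and (C) gives the claims.

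(d) Let $P$ be such a point and let $G=G(p^e)$. The stabilizer of any conjugate of $P$ has index prime to $p$, so it contains every normal $p$-subgroup of $G$.

Suppose $G(p)$ is irreducible. Then the conjugates of $P$ generate $E[p^e]$, so the kernel of $G\to G(p)$ is trivial. The determinant modulo $p^2$ now shows that $G(p)$ has a quotient of order $p$. An irreducible subgroup of order divisible by $p$ contains ${\rm SL}_2(\mathbb F_p)$ [S, Proposition 15], so $G(p)={\rm GL}_2(\mathbb F_p)$. This group has no quotient of order $p$, a contradiction.

So $G(p)$ is reducible. Then $G$ has a normal Sylow $p$-subgroup, with abelian quotient of exponent dividing $p-1$. Hence $\mathbb Q(P)/\mathbb Q$ is abelian of exponent dividing $p-1$, and $E(\mathbb Q(P))[p^e]$ is a direct sum of eigenspaces.

One eigenspace contains a point of order $p^e$. This point generates a stable subgroup and has degree dividing $p-1$. By (B), $p^e\in\{9,25,27\}$, and (A) excludes 25 and 27. For $p^e=9$ the character has order at most 2, and we twist by it. ∎

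**Lemma 3.2.** Suppose $3$ divides $|T|$.

(a) If $E$ has no 3-isogeny and $\Delta$ is not a cube, then $K$ has no quadratic subfield. In particular $T_3\cong(3)$.

(b) If $K$ contains a cyclic quartic field, then $E$ has a 3-isogeny over a quadratic field.

(c) If $E[3]\subset T$, then $\Delta$ is a cube. Either $G(3)$ is diagonalizable, or $K=\mathbb Q(E[3])$ and $G(3)\cong D_4$. In the second case $G(3)$ has centre $\{\pm1\}$ and preserves a pair of lines.

*Proof.* Let $P\in T$ have order 3. An irreducible $G(3)$ is either ${\rm GL}_2(\mathbb F_3)$ or a nonabelian 2-group. Such a 2-group is $D_4$, $Q_8$, or semidihedral of order 16. Each of these has centre $\{\pm1\}$ and abelianization $C_2^2$.

(a) Here $G(3)={\rm GL}_2(\mathbb F_3)$, so $K=\mathbb Q(P)$. The only subgroup of index 2 is ${\rm SL}_2(\mathbb F_3)$, and it does not contain the stabilizer of $P$.

(b) Suppose not. Then $\langle P\rangle$ has four conjugates, so $G(3)$ is irreducible and contains $-1$. Hence $K=\mathbb Q(P)\subset\mathbb Q(E[3])$. But none of the irreducible groups above has a cyclic quotient of order 4.

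(c) The order of $G(3)$ divides 8. If the group is nonabelian, then $-1$ and complex conjugation generate a noncyclic subgroup of index 2. So $G(3)\cong D_4$, and it permutes the two eigenlines of this subgroup. ∎

**Lemma 3.3.** Suppose $E$ has no CM.

(a) If $E(\mathbb Q)$ has a point of order 7, then $\Delta$ is not a cube.

(b) If $E(\mathbb Q)$ has a point of order 5, then $G(3)$ does not preserve a pair of lines.

*Proof.* (a) The Tate normal form [Ku] has $\Delta=t^7(t-1)^7(t^3-8t^2+5t+1)$. Write $t=x/y$ in lowest terms. If $\Delta$ is a cube, then so is
$$x\,y\,(x-y)\,(x^3-8x^2y+5xy^2+y^3).$$
The four factors are nonzero and pairwise coprime. Thus $x$, $y$ and $x-y$ are cubes, contradicting Fermat's theorem for exponent 3. (This kind of reduction goes back to Hellegouarch.)

(b) The Tate normal form gives $j=(h^2+10h+5)^3/h$ with $h=t-t^{-1}-11$. In particular $h^2+22h+125=(t+t^{-1})^2$ is a square.

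If $G(3)$ preserves a pair of lines, then $j=\gamma^3$ with $\gamma=3(v+1)(v-3)/v$ and $v\in\mathbb Q^\times$ [Z, Theorem 1.2]. So $\gamma^2+12\gamma+144=9(v+3/v)^2$ is a square. Also $h=s^3$ for some $s\in\mathbb Q^\times$, and $\gamma=(s^6+10s^3+5)/s$. Now
$$s^2(\gamma^2+12\gamma+144)=(s^4+2s^3-s^2+10s+25)(s^4-s^3+2s^2+s+1)^2 .$$
The last factor has no rational root, so (G) gives $s=-2$ or $s=-5/2$. Then $h^2+22h+125$ equals $13$ or $1625/64$. Neither is a square. ∎

## 4. Curves with a rational point of order 2

In this section and the next,
$$E:\ y^2=x(x^2+ax+b)=x(x-\alpha)(x-\beta),\qquad D=a^2-4b,\qquad \kappa=\frac D{4b},$$
with $a,b\in\mathbb Q$. We have
$$\kappa\sim bD,\qquad \kappa+1=\frac{a^2}{4b},\qquad \Delta=(4b)^3\kappa,\qquad j=\frac{64(4\kappa+1)^3}{\kappa}.$$
The numbers $b$ and $D$ are not both negative. Their square classes, and $\kappa$ itself, are invariant under quadratic twists.

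Let $\varphi:E\to E'$ be the isogeny with kernel $\langle(0,0)\rangle$, where
$$E':\ y^2=x(x^2-2ax+D),\qquad x\circ\varphi=(y/x)^2 .$$
It sends $(\alpha,0)$ and $(\beta,0)$ to $(0,0)$. The invariants of $E'$ are $b'=D$, $D'=16b$ and $\kappa'=1/\kappa$.

**Lemma 4.1.**

(a) If $E$ has a 3-isogeny, then either $bD\not\sim\pm1$, or $E$ has CM and $D\sim\pm3$.

(b) If $E$ has a 3-isogeny and $\Delta$ is a cube, then $bD\not\sim-3$.

In the remaining parts, assume that $E$ has no CM.

(c) If $\Delta$ is a cube, then $b\not\sim\pm1$, $D\not\sim\pm1$, and $\kappa\ne-(r^2-1)^2$ for all $r\in\mathbb Q$.

(d) If $E$ has a 5-isogeny, then $-1,b,D$ are independent modulo squares, and $\Delta$ is not a cube.

(e) The group $G(5)$ does not preserve a pair of lines.

*Proof.* (a) A quadratic twist of $E$ has a rational point of order 3. Let $x_0$ be its $x$-coordinate and $y=\lambda x+\mu$ its tangent. Then
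$$x^3+ax^2+bx=(x-x_0)^3+(\lambda x+\mu)^2 .$$
So $x_0^3=\mu^2\neq0$, and after scaling $x_0=\mu=1$. Thus $a=\lambda^2-3$ and $b=2\lambda+3$. With $t=2\lambda+2$ we get
$$b=t+1,\qquad D=\frac{t^3(t-8)}{16},\qquad \kappa=\frac{t^3(t-8)}{64(t+1)} .$$
If $bD\sim\pm1$, then (G) gives $t=2$ or $t=-4$. In these cases $j=0$ or $j=54000$, and $D\sim\pm3$.

(b) Keep this notation. We have $(t-8)/(t+1)=z^3$ with $z\in\mathbb Q^\times$, and
$$\kappa\sim tz\sim z(z^3+8)(1-z^3).$$
Put $X=(z^2+z-2)/(3z)$. Then
$$X(X^2-X+1)=\frac{(z^3+8)(z^3-1)}{27z^3}.$$
If $\kappa\sim-3$, this is a nonzero square, so $X=1$ by (G). But $z^2-2z-2$ has no rational root.

(c) Write $\kappa=s^3$. Since $j\ne1728$, we have $a\neq0$ and $b\sim s^3+1$. If $b\sim\pm1$, then (G) gives $s=2$, and $j=66^3$ is a CM value. The same argument for $E'$ gives $D\not\sim\pm1$.

If $\kappa=-(r^2-1)^2$, then $r^2-1$ is a nonzero cube. By (G), $r\in\{0,\pm3\}$. Then $j=1728$ or $j=255^3$, both CM values.

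(d) The curve $E$ has only one rational point of order 2, since otherwise an isogenous curve would have a 20-isogeny. As $j\ne0,1728$, the three points of order 2 give three distinct roots of $64(4x+1)^3=jx$. So $\kappa$ is the only rational root.

Fricke's parametrization of $X_0(10)$ [L, Table 3] is
$$j=\frac{(t^6-4t^5+16t+16)^3}{t^5(t+1)^2(t-4)},\qquad t\in\mathbb Q\setminus\{-1,0,4\}.$$
Comparing the two formulas for $j$ gives
$$\kappa=\frac{t^5(t-4)}{64(t+1)},\qquad \kappa+1=\frac{(t^2+4)(t^2-2t-4)^2}{64(t+1)} .$$
Thus $b\sim(t+1)(t^2+4)$ and $bD\sim t(t+1)(t-4)$. By (G), neither is $\sim\pm1$. The same argument for $E'$ gives $D\not\sim\pm1$.

Suppose $\kappa$ is a cube. Then $(t-4)/(t(t+1))=z^3$ with $z\in\mathbb Q^\times$. This quadratic equation in $t$ has discriminant $z^6-18z^3+1$, which must be a square. In particular $z\ne1$. For $X=z/(z-1)^2$ we have
$$(1+3X)^2-16X^3=\frac{z^6-18z^3+1}{(z-1)^6}.$$
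By (G), $X=1$ or $X=-1/2$. This gives $z^2-3z+1=0$ or $z^2+1=0$, both impossible.

(e) Such a curve gives a rational point on the normalized fibre product of $X_0(2)$ and $X_s^+(5)$ over the $j$-line. This curve is $X_0(50)/w_{25}$. It has genus one and conductor 50, so it has at most five rational points by (G).

Two of these are cusps, the images of the four rational cusps of $X_0(50)$. Three more come from the rational 2-isogenies whose source and target have $j$-invariants $(1728,1728)$, $(1728,66^3)$ and $(66^3,1728)$. These do give points, because the curves have CM by orders of $\mathbb Q(i)$, in which 5 splits. So every rational point is a cusp or a CM point. ∎

We record a consequence of (a). Suppose $y^2=(x-x_1)(x-x_2)(x-x_3)$ has a 3-isogeny and all $x_i$ are rational. Moving $(x_i,0)$ to the origin gives $D\sim1$, so
$$b_i:=\prod_{l\ne i}(x_i-x_l)\not\sim\pm1\qquad(i=1,2,3).\tag{4.1}$$

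## 5. Halving

We use the classical criterion [Kn, Theorem 4.2]: over a field containing the roots $x_1,x_2,x_3$, the point $(x_1,0)$ is divisible by 2 exactly when $x_1-x_2$ and $x_1-x_3$ are squares.

We also recall that if $b$, $D$ and $bD$ are nonsquares, then the splitting field $\mathbb Q(\sqrt{-\alpha},\sqrt{-\beta})$ of $x^4-ax^2+b$ has Galois group $D_4$.

**Lemma 5.1.** Let $P\in T$ have order 8, with $4P=(0,0)$. There are $c,m,n\in K^\times$ such that
$$2P=(c,cm),\qquad c^2=b,\qquad m^2=a+2c,\qquad n^2=4c,$$
and $m(m+n)$ is a square in $\mathbb Q(P)$. They satisfy $m^2(m^2-n^2)=D$.

Suppose also that $P=2R$ with $R\in T$. Then $K$ contains $N=\mathbb Q(m,n,\sqrt{mn})$. If $[K:N]\le2$, then $m(m+n)$ or $n(m+n)$ is a square in $\mathbb Q(m,n)$.

*Proof.* By the duplication formula, a point whose double is $(0,0)$ has $x^2=b$. This gives $c$ and $m$, and $\varphi(2P)=(m^2,0)$. In the coordinate $X=x-m^2$, the curve $E'$ becomes
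$$y^2=X(X+m^2)(X+4c).\tag{5.1}$$
Here $\varphi(P)$ doubles to $(0,0)$, so $X(\varphi(P))^2=4cm^2$. Define $n$ by $X(\varphi(P))=mn$. Then
$$m(m+n)=x(\varphi(P))=\bigl(y(P)/x(P)\bigr)^2 .$$

Now let $P=2R$. Apply the same computation to the point $\varphi(R)$ of order 8 on (5.1), and let $\varphi_1$ be the corresponding 2-isogeny. We obtain $m_1,n_1\in K$ with
$$m_1^2=(m+n)^2,\qquad n_1^2=4mn,\qquad x(\varphi_1\varphi(R))=m_1(m_1+n_1)\in N .$$
In particular $N\subset K$. The isogeny $\varphi_1\varphi$ is defined over $N$ and has kernel $\langle4R\rangle$.

Assume $[K:N]\le2$ and let $\sigma\in{\rm Gal}(K/N)$. Then $\sigma R\in\pm R+\langle 4R\rangle$, so $\sigma R=lR$ for an integer $l$. Since $\sigma$ fixes $4R=(c,cm)$, we have $l\equiv1\pmod 4$. Since $\sigma^2=1$, we have $l^2\equiv1\pmod{16}$. Hence $l\equiv1\pmod 8$, and $\sigma$ fixes $P$.

So $m(m+n)$ is a square in $N$. Therefore either it or its product with $mn$ is a square in $\mathbb Q(m,n)$. ∎

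When using this lemma we put $F=\mathbb Q(c)$ and $M=F(m,n)=\mathbb Q(m,n)$. If $b$ is not a square, the norms of $m^2$ and $n^2$ from $F$ to $\mathbb Q$ are $D$ and $-16b$.

**Lemma 5.2.** Suppose $b$ and $D$ are nonsquares, and $T$ has a point $P$ of order 8 with $4P=(0,0)$. Then $b\sim-1$, or $b\sim D$, or $\kappa=-(r^2-1)^2$ for some $r\in\mathbb Q$.

*Proof.* Assume $b\not\sim-1$. Taking norms shows that $m,n\notin F$.

Suppose first that $m/n\in F$, and write $\lambda=2m/n=r+sc$ with $r,s\in\mathbb Q$. Since $\lambda^2=2+a/c$, we get $r^2+s^2b=2$. So the norm of $\lambda$ is $2(r^2-1)$. The norm of $\lambda^2$ is $-D/b=-4\kappa$. Hence $\kappa=-(r^2-1)^2$.

Otherwise $[M:F]=4$, so $M=K$. The norm of the square $m(m+n)$ from $M$ to $\mathbb Q(n)$ is $D$. Thus $D$ is a square in $\mathbb Q(n)=\mathbb Q(b^{1/4})$. As $b\not\sim\pm1$, the only quadratic subfield of this field is $F$. So $D\sim b$. ∎

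**Lemma 5.3.** Suppose $E[4]\subset T$.

(a) If $D\not\sim\pm1$, then $K$ is Galois with group $D_4$, and $b\sim1$ or $b\sim-D$.

(b) If $D\sim-1$ and $b\not\sim\pm1$, then $K$ is Galois with group $D_4$.

(c) If $D\sim1$ and $E$ has a 3-isogeny, then $K$ is Galois with group $C_2^3$, and $T$ has no point of order 8.

*Proof.* All differences of the roots $0,\alpha,\beta$ are squares in $K$.

(a) The field $K$ contains, and so equals, $\mathbb Q(i,D^{1/4})$. This field is obtained from $\mathbb Q(\sqrt D)$ by adjoining square roots of $-1$ and $\sqrt D$. So $\alpha$ is $\pm1$ or $\pm\sqrt D$ times a square in $\mathbb Q(\sqrt D)$. Taking norms gives the claim about $b$.

(b) The field $K$ contains the splitting field of $x^4-ax^2+b$.

(c) The numbers $b_i$ of (4.1) are squares in $K$, and $b_1b_2b_3\sim-1$. By (4.1), the classes $-1,b_1,b_2$ are independent. So $K=\mathbb Q(i,\sqrt{b_1},\sqrt{b_2})$. By Lemma 5.1, a point of order 8 would put a fourth root of some $b_i$ in $K$. Such a root generates a non-normal field, which is impossible. ∎

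**Proposition 5.4.** If $-1,b,D$ are independent modulo squares, then $T_2\subset(2,4)$.

*Proof.* Lemma 5.3(a) shows that $E[4]\not\subset T$. Suppose $P\in T$ has order 8. If $4P\ne(0,0)$, then $\varphi(P)$ has order 8 and $4\varphi(P)=(0,0)$. The hypothesis also holds for $E'$, so we may assume $4P=(0,0)$. Each alternative in Lemma 5.2 contradicts independence; the third gives $bD\sim-1$. ∎

**Proposition 5.5.** Suppose $E$ has no CM, and that $E$ has a 3-isogeny or $\Delta$ is a cube. Then $T_2\subset(2,8)$ or $T_2\cong(4,4)$.

*Proof.* The hypotheses also hold for $E'$. Lemma 4.1(a) and (c) give two facts.

(i) If $b\sim\pm1$ or $D\sim\pm1$, then $E$ has a 3-isogeny and $bD\not\sim\pm1$.

(ii) The third alternative of Lemma 5.2 does not occur.

**There is no point of order 16.** Suppose $R\in T$ has order 16. Replacing $(E,R)$ by $(E',\varphi(R))$ if necessary, we may assume $8R=(0,0)$. Apply Lemma 5.1 to $P=2R$.

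*Case 1: $b\sim1$.* Then $A=m^2$ and $B=n^2$ are rational. By (i), we may apply (4.1) to the curve (5.1). So none of $AB$, $A(A-B)$, $B(B-A)$ is $\sim\pm1$.

In particular $\sqrt{mn}$ has degree 4, and $[K:N]\le2$. Hence $A+mn$ or $B+mn$ is a square in $M=\mathbb Q(mn)(\sqrt A)$. That element is then a rational multiple of a square in the quadratic field $\mathbb Q(mn)$. Its norm, $A(A-B)$ or $B(B-A)$, is therefore a square, a contradiction.

*Case 2: $b\not\sim1$ and $bD\sim-1$.* By (i), neither $b$ nor $D$ is $\sim\pm1$. Lemma 5.2 and (ii) give $b\sim D$, contradicting $bD\sim-1$.

*Case 3: $b\not\sim1$ and $bD\not\sim-1$.* Put $w=m^2n^2\in F$. Its norm is $-16bD$, so neither $w$ nor $-w$ is a square in $F$. Thus $x^4-w$ is irreducible over $F$, and $K=N=F(\sqrt{mn})$.

Since $-w$ is not a square, $K/F$ is not biquadratic. Its only proper intermediate field is $F(mn)$. Hence $M=F(mn)$, and exactly one of $m,n$ lies in $F$.

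The norm of $n(m+n)$ from $M$ to $F$ is $4c(2c-a)$. This is the conjugate of $w$, so it is not a square. By Lemma 5.1, $m(m+n)$ is a square in $M$. Its norm $D$ is then a square in $F$.

If $n\in F$, then $b\sim-1$. So $D>0$, and since $D$ is a square in $F=\mathbb Q(i)$ we get $D\sim1$. This contradicts $bD\not\sim-1$.

Therefore $m=e+fc$ with $e,f\in\mathbb Q$, and $M=F(n)$. From $m^2=a+2c$ we get $ef=1$ and $a=e^2+f^2b$. So
$$E:\ y^2=x(x+e^2)(x+f^2b).$$
In particular $D\sim1$, and (4.1) applies by (i). Put $\bar m=e-fc$ and $g=m\bar m=e^2-f^2b$, so that $D=g^2$.

Write $m(m+n)=(\xi+\eta n)^2$ with $\xi,\eta\in F$. Then $\xi^2+\eta^2n^2=m^2$ and $\xi^2-\eta^2n^2=\pm m\bar m$. Adding gives $\xi^2=me$ or $\xi^2=mfc$. Taking norms to $\mathbb Q$ shows that $e^2g$ or $-f^2bg$ is a square. These are the numbers $b_i$ attached to the roots $-e^2$ and $-f^2b$, contradicting (4.1).

**There is no subgroup $(4,8)$.** Suppose $E[4]\subset T$ and $P\in T$ has order 8. By (i) and Lemma 5.3(c), $D\not\sim1$. By (i) and Lemma 5.3(a),(b), $K$ is Galois with group $D_4$. The points $(\alpha,0)$ and $(\beta,0)$ are conjugate. So, after adding a conjugate of $P$ to $P$ if necessary, we have $4P=(0,0)$.

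Suppose $b\sim1$. Then $E'$ has a 3-isogeny and $D'\sim1$. Moreover
$$E'[4]=\varphi(E[4]+\langle P\rangle)\subset E'(K).$$
Lemma 5.3(c) makes $K$ abelian, a contradiction.

So Lemma 5.2 and (ii) give $b\sim-1$ or $b\sim D$. Since $b$ and $D$ are not both negative, $D\not\sim-1$. Lemma 5.3(a) then gives $b\sim-D$. Hence $D\sim1$ or $-1\sim1$, a contradiction. ∎

## 6. The upper bound without CM

Assume $E$ has no CM. We show that $T\in\mathcal L$. By (C), we may assume that the only primes dividing $|T|$ are among $2,3,5,7,13$. By Lemma 3.1(d), $T_5\subset E[5]$ and $T_3\subset E[9]$. Using also the Weil pairing, $T_7\subset(7)$ and $T_{13}\subset(13)$.

**Step 1: $T$ has a point of order $q\in\{7,9,13\}$.** By Lemma 3.1, $E$ has a $q$-isogeny. If $q\ne13$, we may assume that $E(\mathbb Q)$ has a point of order $q$.

By (B), only one such $q$ occurs. The order of $T$ is odd, since otherwise there would be a rational point of order 14 or 18, or a 26-isogeny. It is prime to 5, since otherwise $E$ would have a $5q$-isogeny over a quadratic field.

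- If $q=13$, then $T_3=0$, because Lemma 3.2(b) would otherwise give a 39-isogeny over a quadratic field. So $T\cong(13)$.
- If $q=7$, then $E[3]\not\subset T$ by Lemmas 3.2(c) and 3.3(a). So $T\subset(21)$.
- If $q=9$ and $E[3]\subset T$, then $G(3)$ has order prime to 3 and fixes a nonzero vector. So $\mathbb Q(E[3])=\mathbb Q(\sqrt{-3})$, and $E$ has a subgroup $(3,9)$ over this field, contradicting (A). Hence $T\cong(9)$.

From now on $T=T_2\times T_3\times T_5$, with $T_3\subset E[3]$.

**Step 2: $T_5=E[5]$.** By Lemma 3.1(b), a curve 5-isogenous to $E$ has a 25-isogeny. If $|T|$ were even, that curve would have a 50-isogeny. If 3 divided $|T|$, it would have a 75-isogeny over a quadratic field, by Lemma 3.2(b) applied to $\mathbb Q(\zeta_5)\subset K$. Both contradict (B). So $T\cong(5,5)$.

**Step 3: $T_5\cong(5)$.** Suppose first that $|T|$ is even. By Lemmas 3.1(b) and 4.1(e), $E$ has a 5-isogeny. Lemma 4.1(d) and Proposition 5.4 give $T_2\subset(2,4)$. If $T_3=0$, then $T\subset(2,20)$.

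Let $T_3\ne0$. By (B), $E$ has no 3-isogeny, and by Lemma 4.1(d), $\Delta$ is not a cube. Lemmas 3.2(a) and 3.1(a) give $T_3\cong(3)$ and $T_2\subset E(\mathbb Q)$. Since $b$ and $D$ are nonsquares, $T_2\cong(2)$. So $T\cong(30)$.

Now suppose $|T|$ is odd. We show that $E[3]\not\subset T$, which gives $T\subset(15)$. Otherwise one of the two cases of Lemma 3.2(c) holds.

If $G(3)$ is diagonalizable, an isogenous curve has a 45-isogeny over a quadratic field, contradicting (B). If $K$ is Galois with group $D_4$, then Galois acts on $T_5$ by a character of order at most 2. After twisting, this contradicts Lemma 3.3(b).

**Step 4: $T_5=0$ and $|T_3|\le3$.** If $T_3=0$, use (D). If $T_2=0$, there is nothing to prove. So let 6 divide $|T|$.

If $E$ has no 3-isogeny and $\Delta$ is not a cube, then $T_2\subset E(\mathbb Q)$ by Lemmas 3.2(a) and 3.1(a). Mazur's theorem gives $T_2\subset(2,8)$. In all other cases Proposition 5.5 applies. Thus $T\subset(2,24)$ or $T\cong(4,12)$.

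**Step 5: $T_5=0$ and $T_3=E[3]$.** It suffices to show $|T_2|\le4$, for then $T\subset(3,12)$ or $T\subset(6,6)$. Assume $T_2\ne0$. Since $\Delta$ is a cube, neither $b$ nor $D$ is $\sim\pm1$.

*The dihedral case.* Suppose $K=\mathbb Q(E[3])$ has group $D_4$, and that $P\in T$ has order 4. After adding a conjugate if necessary, $2P=(0,0)$. So $P=(c,cm)$ with $c^2=b$ and $m^2=a+2c$.

Let $\sigma$ be the central involution. Its fixed field $L$ is biquadratic and contains every quadratic subfield of $K$. So $c\in L$. If $m\in L$, then $a+2c$ would be a rational multiple of a square in $\mathbb Q(c)$, and its norm $D$ would be a square. Hence $\sigma P=-P$.

The element $\sigma$ also acts as $-1$ on $E[3]$. So the twist of $E/L$ by $K/L$ has a subgroup $(3,12)$ of $L$-points, contradicting (E). Thus $T_2\subset E[2]$.

*The diagonal case.* Now $E$ has a 3-isogeny, so $-1,b,D$ are independent by Lemma 4.1(a). Proposition 5.4 gives $T_2\subset(2,4)$. Suppose equality holds. After twisting, we may assume $\mathbb Q(E[3])=\mathbb Q(\sqrt{-3})$.

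Put $F_0=\mathbb Q(\sqrt D)$. Up to exchanging $\alpha$ and $\beta$, the halving criterion shows that one of the pairs $\{-\alpha,-\beta\}$ and $\{\alpha,\alpha-\beta\}$ consists of squares in $K$.

In the first pair, both elements have norm $b$, and their product is $b$. In the second, the two elements and their product have norms $b$, $-D$ and $-bD$. So each pair is independent in $F_0^\times/F_0^{\times2}$, and the square roots of the relevant pair generate $K$ over $F_0$.

The class of $-3$ lies in the group generated by that pair, and it has square norm. It is therefore the class of $1$ or of $b$. Hence $-3\sim D$, $-3\sim b$, or $-3\sim bD$.

In the first two cases, $E$ or $E'$ has all its 6-torsion over $\mathbb Q(\sqrt{-3})$, contradicting (A). The third case contradicts Lemma 4.1(b). This completes the non-CM case.

## 7. The upper bound with CM

Use the notation of (F). By (C), (F) and Lemma 3.1, we have $T=T_2\times T_3\times T_5$, with $T_3\subset E[3]$ and $|T_5|\le5$.

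Put $\varepsilon=[Kk:K]$ and $T'=\mathcal O\,T\subset E(Kk)$. Let $I$ be the annihilator of $T'$ in $\mathcal O$. The Pontryagin dual of $k/\mathcal O$ is isomorphic to $\widehat{\mathcal O}$, so the dual of $T'$ is $\mathcal O/I$. In particular $|\mathcal O/I|=|T'|$.

Let $u_p$ be the number of units in the $p$-part of $\mathcal O/I$. Since $[Kk:k]=4\varepsilon$, (F) gives
$$u_2u_3u_5\ \text{ divides }\ 4\varepsilon\,|\mathcal O^\times|.\tag{7.1}$$

If $\varepsilon=1$, then $T'=T$. If $\varepsilon=2$, then ${\rm Gal}(Kk/K)$ fixes $T$ and acts on $\mathcal O$ by conjugation. So $\sqrt\delta$ kills every $\mathcal O$-submodule of $T$. In that case $E[3]\not\subset T$, and $T'_5=E[5]$ if $T_5\ne0$.

Put $\tau=|T_2'|$. For both values of $\varepsilon$ we obtain
$$|T_2|\le\tau/\varepsilon\quad\text{or}\quad |T_2|\text{ divides }\delta.\tag{7.2}$$

When $T_p\neq0$, the value of $u_p$ is as follows.

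- If $\delta$ is even, $u_2=\tau/2$. If $\delta=-7$, $u_2\ge\tau/4$. Otherwise 2 is inert, $T_2'=E[2^e]$ for some $e$, and $u_2=3\tau/4$.
- If $|T_3'|=3$, then $u_3=2$ and 3 is not inert. If $T_3'=E[3]$, then $u_3=4,6,8$ according as 3 is split, ramified or inert in $k$.
- If 5 splits, $u_5=4\varepsilon^2$. If 5 is inert, $u_5=24$.

Recall that every 2-group of order at most 32 with at most two generators lies in $\mathcal L$. So does $T$ whenever $T_5=0$ and $|T_2|\le4$.

**The case $\delta=-3$.** The right side of (7.1) is $24\varepsilon$, which is not divisible by 9. So at most one of the conditions $T_2\ne0$, $T_3=E[3]$, $T_5\ne0$ holds.

If $T_2=0$, then $T\subset(3,3)$ or $T\subset(15)$. Otherwise $\tau u_3\le32\varepsilon$. Then either $T_2'\subset E[4]$ and $T\subset(4,12)$, or $T'=E[8]$ and $\varepsilon=2$. In the last case $|T|\le32$ by (7.2).

**The case $\delta=-4$.** The bound is $16\varepsilon$, and 3 is inert.

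If $T_5\ne0$, then $u_2u_3\le4$. So $T_3=0$ and $T_2'\subset E[(1+i)^3]\cong(2,4)$, giving $T\subset(2,20)$. If $T_5=0$ and $T_3\ne0$, then $\tau\le4\varepsilon$, so $|T_2|\le4$. If $T$ is a 2-group, then $\tau\le32\varepsilon$, so $|T|\le32$.

**The other discriminants.** The bound is $8\varepsilon$, so no $u_p$ is divisible by 3. Hence $T_2\ne0$ forces $-\delta\in\{7,8,12,16,28\}$.

Suppose $T_5\ne0$. Then 5 splits and $u_2u_3\le2$. If $T_2=0$, this gives $T\subset(15)$. Otherwise $\delta=-16$, so $T_3=0$ and $\tau\le4$. Then $T\subset(2,20)$.

Suppose $T_5=0$. We may assume $T_2\ne0$. If $T_3=0$, then $\tau\le32\varepsilon$ and $|T|\le32$. So let $T_3\ne0$.

- If $-\delta\in\{7,16,28\}$, then $u_3=8$ and $u_2\le\varepsilon$. This gives $|T_2|\le4$, using (7.2) when $\delta=-7$.
- If $-\delta\in\{8,12\}$, then $\tau\le16\varepsilon/u_3\le8\varepsilon$, so $|T_2|\le8$. Either $T\subset(2,24)$ or $E[3]\subset T$. In the latter case $\varepsilon=1$ and $u_3\ge4$, so $|T_2|\le4$.

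In every case $T\in\mathcal L$.

## 8. Completion of the proofs

We use two constructions.

*Enlarging a field.* Let $[L:\mathbb Q]$ divide 8. By Northcott's theorem, the torsion points of $E$ of degree at most 8 generate a number field $\Omega$. Adjoin to $L$ square roots of rational numbers that are independent modulo squares in $L\Omega$. This produces an octic field $K$ with $E(K)_{\rm tors}=E(L)_{\rm tors}$. If $L$ is Galois, so is $K$.

*Halving a point.* Let $Q\in E(L)$ have even order, where $L$ is any number field. Since $E(L)$ has a point of order 2, Galois permutes the four halves of $Q$ through a 2-subgroup of $S_4$. So each half has degree dividing 4 over $L$. All four together generate a Galois extension of degree dividing 8 that contains $L(E[2])$.

### Proof of Theorem 1

Sections 6 and 7 show that $\Phi_{\mathbb Q}(8)\subset\mathcal L$. The groups in $\mathcal C$ occur by enlarging fields, and $(17)$ occurs by (C).

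In each row below, start from the infinitely many $j$-invariants supplied by (A). The construction gives a field of degree dividing 8. The fourth row uses that every $E$ has a point of order 3 of degree dividing 8, which is clear when $G(3)$ is reducible, a 2-group, or ${\rm GL}_2(\mathbb F_3)$.

| Starting torsion | Adjoin | Subgroup obtained |
|---|---|---|
| $(10)$, $(12)$ over $\mathbb Q$ | one half of a generator | $(20)$, $(24)$ |
| $(10)$, $(12)$ over $\mathbb Q$ | all halves of a generator | $(2,20)$, $(2,24)$ |
| $(12)$ over $\mathbb Q$ | $E[4]$ | $(4,12)$ |
| $(5)$, $(7)$, $(10)$ over $\mathbb Q$ | a point of order 3 | $(15)$, $(21)$, $(30)$ |
| $(16)$, $(3,6)$ over a quadratic field | one half of a point of order 16, 6 | $(32)$, $(3,12)$ |

In each case the subgroup obtained is the whole torsion group. For $(20)$ and $(24)$, this holds because they are maximal in $\Phi_{\mathbb Q}(4)$. For $(15)$, the only larger group in $\mathcal L$ is $(30)$, which Lemma 3.1(a) excludes. The others are maximal in $\mathcal L$. Together with Chou's infinite families, this proves Theorem 1. ∎

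### Proof of Theorem 2

Let $K$ be Galois. Then $T$ and all its multiples are Galois-stable. By (B), $T$ is not $(20)$, $(24)$, $(30)$ or $(32)$.

If $T\cong(21)$, then $T_3$ is defined over a field of degree at most 2, and so is $T_7$ by (C). This contradicts the description of $\Phi_{\mathbb Q}(4)$.

If $T\cong(3,12)$, then $3T$ is a stable cyclic group of order 4. Placing its point of order 2 at $(0,0)$ gives $b\sim1$, so $\kappa+1$ is a square or zero. Also $\kappa$ is a cube. By (G), $\kappa\in\{-1,8\}$, so $E$ has CM by an order of $\mathbb Q(i)$. Then $|G(3)|=16$ by (F), contradicting $E[3]\subset T$.

The remaining 31 groups of $\mathcal L$ all occur. Those in $\mathcal C$ come from enlarging quartic Galois fields, and $(17)$ occurs by (C). The second and third rows of the table give Galois fields for $(2,20)$, $(2,24)$ and $(4,12)$. These constructions give infinitely many $j$-invariants except for $(15)$ and $(17)$, where (B) and (C) allow only finitely many.

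It remains to determine the Galois groups. For $(17)$, use (C).

If $T\cong(2,20)$, then $E$ has a 10-isogeny and so has no CM. By Lemma 4.1(d), $-1,b,D$ are independent. The point $(0,0)$ generates $10T$ and is divisible by 2 in $T$. So $K$ is the splitting field of $x^4-ax^2+b$, with group $D_4$.

If $T\cong(2,24)$, take $P\in T$ of order 8. The group $\langle2P\rangle=6T$ is stable, so we may assume $4P=(0,0)$, and then $b\sim1$. Also $E$ has a 3-isogeny. By Lemma 5.1, $K$ contains $\sqrt{A+\sqrt{AB}}$, where $A=m^2$ and $B=n^2$ are rational. By (4.1) applied to (5.1), the numbers $AB$, $A(A-B)$ and their product are nonsquares. So the group is $D_4$.

If $T\cong(4,12)$, then $E$ has a 3-isogeny. By Lemmas 4.1(a) and 5.3, the group is $C_2^3$ when $D\sim1$ and $D_4$ otherwise. Curves with rational torsion $(12)$ give $D_4$. The curve $y^2=x(x+9)(x+384)$ has the point $(16,400)$ of order 3, and $\mathbb Q(E[4])=\mathbb Q(i,\sqrt6,\sqrt{15})$. It gives $C_2^3$. ∎
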